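\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1in,left=1.4in,right=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prob}[theo]{Problem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{On an elementary solution of Schr\"odinger's bridge problem for quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedland proved, by Brouwer's theorem, that every positive quantum channel has a scaling which is again a positive quantum channel and which sends one prescribed positive definite density matrix to another. We give a short proof that needs no fixed point theorem. It consists of maximizing an explicit function of two triangular matrices on a compact set and computing one derivative. The argument uses neither complete positivity nor trace preservation. As a complement, we show that the triangular solution is essentially unique when the two density matrices are diagonal with nonincreasing entries.
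\end{abstract}

\section{Introduction}

Schr\"odinger \cite{Sch31} asked for the most probable evolution of a cloud of particles whose initial and final distributions have been observed. On a finite state space this is a question about scaling. One is given a matrix $A$ with positive entries and two positive probability vectors $\mathbf a,\mathbf b$, and looks for positive diagonal matrices $D_1,D_2$ such that $D_1AD_2$ is column stochastic and sends $\mathbf a$ to $\mathbf b$. Such matrices exist by the work of Sinkhorn \cite{Sin64,Sin67}. Marshall and Olkin \cite{MO68} found them by solving an extremal problem, which amounts to maximizing
\begin{equation}\label{classical}
\frac{\prod_j x_j^{a_j}\,\prod_j y_j^{b_j}}{\mathbf y^\top A\mathbf x}
\end{equation}
over positive vectors $\mathbf x,\mathbf y$. Many other proofs are surveyed in \cite{Ide16}.

The quantum version of the question is due to Georgiou and Pavon \cite{GP15}. We write $A\succeq B$ and $A\succ B$ when $A-B$ is positive semidefinite and positive definite, respectively. A \emph{density matrix} is a positive semidefinite matrix of trace $1$. As in \cite{Fri16}, we call a linear map $Q:\C^{n\times n}\to\C^{n\times n}$ \emph{positive} if $Q(Z)\succ0$ for every nonzero $Z\succeq0$. (Another name is positivity improving.) The map $Q$ is \emph{completely positive} if it has the form $Q(Z)=\sum_i A_iZA_i^*$, and it is a \emph{quantum channel} if it also preserves the trace. A \emph{scaling} of $Q$ is a map
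\[
R(Z)=S\,Q(TZT^*)\,S^*,\qquad S,T\in\C^{n\times n}\text{ invertible}.
\]
Scaling preserves both positivity and complete positivity.

\begin{prob}\label{problem}
Given a positive quantum channel $Q$ and positive definite density matrices $\alpha,\beta$, find a scaling $R$ of $Q$ such that $R$ is a quantum channel and $R(\alpha)=\beta$.
\end{prob}

The case $\alpha=\beta=\frac1nI$ was settled by Gurvits \cite{Gur04}, and by Georgiou and Pavon \cite{GP15} using Hilbert's projective metric. Aubrun and Szarek \cite{AS15} gave a short proof of this case from Brouwer's theorem. Friedland \cite{Fri16} solved Problem \ref{problem} in general. He applied Brouwer's theorem to a nonlinear self-map of the density matrices, and converted a fixed point into the required scaling. His theorem gives the Georgiou--Pavon conjecture for positive definite density matrices. A form of this conjecture was also obtained recently by Aw and Sidajaya \cite[Theorem 5]{AwS26}, in connection with an inverse problem for the Petz recovery map. Franks \cite{Fra18} characterized all completely positive maps that admit \emph{approximate} scalings to given marginals, through a reduction to Gurvits' theorem.

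In this paper we solve Problem \ref{problem} exactly by putting triangular matrices in place of the vectors in \eqref{classical}. Triangular matrices suit the problem for two reasons. Their diagonal entries multiply when the matrices are multiplied, and a Hermitian matrix is determined by its upper triangle. The only existence principle we use is that a continuous function on a compact set has a maximum.

The ingredients have a history. Triangular scalings and weighted products of diagonal entries were brought into operator scaling by Franks \cite{Fra18}. The function we maximize is a version of the reciprocal of the objective defining his capacity; see also \cite[\S4.3]{FSG23}. For uniform marginals, an extremal argument of the same kind, with determinants, was given by Leinaas, Myrheim and Ovrum \cite{LMO06}, and the general principle goes back to Kempf and Ness \cite{KN79}. Our contribution is to observe that, for a positive map, these ideas yield the whole of Friedland's theorem directly. No topology beyond compactness is needed, and no reduction to the uniform case, iteration or passage from approximate to exact scalings.

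The paper is arranged as follows. In \S\ref{sec:prelim} we record a trace identity. In \S\ref{sec:exist} we solve Problem \ref{problem} and deduce the Georgiou--Pavon equations. In \S\ref{sec:uniq}, which is not needed for existence, we prove uniqueness of the triangular solution.

\section{Preliminary results on positive maps}\label{sec:prelim}

The \emph{dual} $Q'$ of a linear map $Q$ is defined by $\tr (Q(A)B)=\tr (AQ'(B))$ for all $A,B\in\C^{n\times n}$. We denote by $\|\cdot\|_F$ the Frobenius norm and by $\|\cdot\|$ the spectral norm.

\begin{lemma}\label{dual}
If $Q$ is positive, then so is $Q'$, and for all nonzero $X,Y\in\C^{n\times n}$,
\[
\tr \big(Y^*Q(XX^*)Y\big)=\tr \big(X^*Q'(YY^*)X\big)>0 .
\]
\end{lemma}

\begin{proof}
Both traces equal $\tr (Q(XX^*)YY^*)$. This is the trace of the product of a positive definite matrix and a nonzero positive semidefinite one, so it is positive. In the same way, $\mathbf u^*Q'(B)\mathbf u=\tr (Q(\mathbf u\mathbf u^*)B)>0$ for every nonzero vector $\mathbf u$ and every nonzero $B\succeq0$.
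\end{proof}

\section{Existence of the scaling}\label{sec:exist}

\begin{theo}\label{system}
Let $Q$ be a positive map and let $\alpha,\beta$ be density matrices. Then there exist $X,Y\in\C^{n\times n}$ such that
\begin{equation}\label{eqs}
X^*Q'(YY^*)X=\alpha,\qquad Y^*Q(XX^*)Y=\beta .
\end{equation}
If $\alpha$ and $\beta$ are diagonal, then $X$ and $Y$ can be taken upper triangular.
\end{theo}

\begin{proof}
Multiplying $X$ and $Y$ on the right by unitary matrices conjugates the two left-hand sides of \eqref{eqs} by these unitaries. So we may assume that $\alpha=\diag(a_1,\dots,a_n)$ and $\beta=\diag(b_1,\dots,b_n)$. For nonzero upper triangular $X=[x_{ij}]$ and $Y=[y_{ij}]$ put
\[
f(X,Y)=\frac{\prod_j|x_{jj}|^{2a_j}\,\prod_j|y_{jj}|^{2b_j}}{\tr \big(Y^*Q(XX^*)Y\big)},
\]
where factors with exponent $0$ are omitted. By Lemma \ref{dual} the denominator is positive, so $f$ is continuous. Since $\sum a_j=\sum b_j=1$, the value of $f$ does not change when $X$ or $Y$ is multiplied by a positive number. Hence a maximizer on the compact set $\|X\|_F=\|Y\|_F=1$ is a global maximizer. Fix one, and rescale it so that $H=Y^*Q(XX^*)Y$ has trace $1$. Note that $f(X,Y)\ge f(I,I)>0$.

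Let $E=[e_{ij}]$ be the upper triangular part, diagonal included, of the Hermitian matrix $\beta-H$. Then $\tr((\beta-H)E)=\|E\|_F^2$. For small real $t$ the matrix $Y(I+tE)$ is nonzero and upper triangular, and
\begin{align*}
1\ \ge\ \frac{f(X,Y(I+tE))}{f(X,Y)}
&=\frac{\prod_j|1+te_{jj}|^{2b_j}}{\tr\big((I+tE)^*H(I+tE)\big)}\\
&=\frac{1+2t\Re\tr(\beta E)+O(t^2)}{1+2t\Re\tr(HE)+O(t^2)}
=1+2t\|E\|_F^2+O(t^2).
\end{align*}
Therefore $E=0$, and so $H=\beta$. This is the second equation in \eqref{eqs}. By Lemma \ref{dual}, $f$ is unchanged when $(X,\alpha,Q)$ and $(Y,\beta,Q')$ are interchanged. Thus the same computation, at the same maximizer, gives the first equation.
\end{proof}

Friedland's theorem \cite[Theorems 4.1 and 4.2]{Fri16} now follows by a substitution.

\begin{theo}\label{main}
Let $Q$ be a positive map and let $\alpha,\beta$ be positive definite density matrices. Then $Q$ has a trace preserving scaling $R$ with $R(\alpha)=\beta$. In particular, if $Q$ is a positive quantum channel, then so is $R$, and $R$ solves Problem \ref{problem}.
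\end{theo}

\begin{proof}
Take $X,Y$ satisfying \eqref{eqs}. They are invertible because $\alpha$ and $\beta$ are. Put $T=X\alpha^{-1/2}$ and $R(Z)=Y^*Q(TZT^*)Y$. Then $R(\alpha)=Y^*Q(XX^*)Y=\beta$. Also $T^*Q'(YY^*)T=I$, so that
\[
\tr R(Z)=\tr\big(Z\,T^*Q'(YY^*)T\big)=\tr Z\qquad\text{for all }Z.\qedhere
\]
\end{proof}

The same pair $X,Y$ solves the system in \cite[Conjecture 1]{GP15}, in the form established in \cite{Fri16}. As in that paper, the factors $\chi_0,\chi_T$ are not required to be Hermitian.

\begin{corol}
Let $Q$ be a positive map and let $\rho_0,\rho_T$ be positive definite density matrices. Then there are positive definite $\phi_0,\phi_T,\hat\phi_0,\hat\phi_T$ and invertible $\chi_0,\chi_T$ such that
\begin{align*}
\phi_0&=Q(\phi_T)=\chi_0^*\chi_0, & \rho_0&=\chi_0\hat\phi_0\chi_0^*,\\
\hat\phi_T&=Q'(\hat\phi_0),\quad \phi_T=\chi_T^*\chi_T, & \rho_T&=\chi_T\hat\phi_T\chi_T^*.
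\end{align*}
\end{corol}

\begin{proof}
Solve \eqref{eqs} with $\alpha=\rho_T$ and $\beta=\rho_0$, and set
\[
\phi_T=XX^*,\quad \hat\phi_0=YY^*,\quad \phi_0=Q(\phi_T),\quad \hat\phi_T=Q'(\hat\phi_0),
\]
\[
\chi_T=X^*,\qquad \chi_0=\rho_0^{1/2}Y^{-1}.
\]
The identities $\rho_T=\chi_T\hat\phi_T\chi_T^*$ and $\phi_0=\chi_0^*\chi_0$ are the two equations \eqref{eqs}. The others are immediate from the definitions.
\end{proof}

The proofs above apply without change to positive maps $\C^{n\times n}\to\C^{m\times m}$.

\section{Uniqueness of triangular solutions}\label{sec:uniq}

In this section $\alpha=\diag(a_1,\dots,a_n)$ and $\beta=\diag(b_1,\dots,b_n)$ are density matrices with
\[
a_1\ge\dots\ge a_n>0,\qquad b_1\ge\dots\ge b_n>0 .
\]
Every pair of positive definite density matrices is brought to this form by the first step in the proof of Theorem \ref{system}. We combine a summation over coordinate subspaces, in the spirit of \cite{Fra18}, with the usual comparison argument of Perron--Frobenius theory.

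\begin{lemma}\label{compare}
If $Z$ is upper triangular and $Z^*\alpha Z\prec\lambda\alpha$, then $\|Z\|^2<\lambda$. The same holds with $\beta$ in place of $\alpha$.
\end{lemma}

\begin{proof}
Let $P_k$ be the diagonal projection onto the coordinates $k,\dots,n$. As $Z$ is upper triangular, $P_kZ=P_kZP_k$. Hence
\[
Z^*(P_k\alpha)Z=P_kZ^*(P_k\alpha)ZP_k\preceq P_kZ^*\alpha ZP_k\preceq\lambda P_k\alpha ,
\]
and the last inequality is strict for $k=1$. Put $w_1=1/a_1>0$ and $w_k=1/a_k-1/a_{k-1}\ge0$ for $k\ge2$. Then $\sum_k w_kP_k\alpha=I$. Summing the inequalities with these weights gives $Z^*Z\prec\lambda I$.
\end{proof}

\begin{theo}\label{unique}
Let $Q$ be a positive map. Up to the substitution $(X,Y)\mapsto(sX,s^{-1}Y)$ with $s>0$, the system \eqref{eqs} has exactly one solution in upper triangular matrices with positive diagonal entries.
\end{theo}

\begin{proof}
Theorem \ref{system} gives an invertible upper triangular solution $(X_0,Y_0)$. After right multiplication by diagonal unitaries, both matrices have positive diagonals. Let $(X_1,Y_1)$ be another such solution. Replace $Q$ by its scaling $Z\mapsto Y_0^*Q(X_0ZX_0^*)Y_0$. Then $Q(I)=\beta$ and $Q'(I)=\alpha$, while $X=X_0^{-1}X_1$ and $Y=Y_0^{-1}Y_1$ are upper triangular with positive diagonals and satisfy \eqref{eqs}.

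Let $\lambda=\|X\|^2$, and suppose that $XX^*\ne\lambda I$. Then $\lambda I-XX^*$ is nonzero and positive semidefinite, so
\[
(Y^{-1})^*\beta Y^{-1}=Q(XX^*)\prec\lambda Q(I)=\lambda\beta .
\]
Lemma \ref{compare} gives $\|Y^{-1}\|^2<\lambda$, that is, $I\prec\lambda YY^*$. Since $Q'$ is positive,
\[
X^*\alpha X=X^*Q'(I)X\prec\lambda X^*Q'(YY^*)X=\lambda\alpha .
\]
Now Lemma \ref{compare} gives $\|X\|^2<\lambda$, a contradiction. Thus $XX^*=\lambda I$. A triangular unitary matrix with positive diagonal is the identity, so $X=sI$ with $s=\sqrt\lambda$. By symmetry $Y$ is also a positive multiple of $I$, and \eqref{eqs} forces $Y=s^{-1}I$.
\end{proof}

Theorem \ref{unique} does not require $\alpha$ and $\beta$ to be close to $\frac1nI$. Its normalization differs from that of \cite{Fri16}, where solutions are singled out as fixed points of a map built from Hermitian square roots. We have neither used nor reproved the properties of that auxiliary map. In particular, Theorem \ref{unique} does not decide Friedland's question whether its fixed point is always unique.

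\end{document}
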